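# Random graphs with at most k disjoint cycles, for every k

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kurauskas and McDiarmid proved that, for fixed $k$, almost every graph on $\{1,\dots,n\}$ with at most $k$ disjoint cycles can be made acyclic by deleting $k$ vertices. We determine the typical structure for every $k=k(n)$. Apart from an exponentially small proportion, these graphs have a set of $k$, $2k+1$ or $3k+2$ vertices which meets every cycle at least once, twice or three times respectively. Each alternative is typical in its own range, with transitions at $n\sim\frac3e(\frac94)^k$ and at $n=\frac{13}4k+(\frac1{16}+o(1))\log_2^2n$. We also find the exact exponential order of the error term in the theorem of Kurauskas and McDiarmid.

**Keywords:** disjoint cycles, blocker, typical structure, phase transition, growth constant, random graph

## 1 Introduction

A *blocker* in a graph $G$ is a set of vertices meeting every cycle. Write $\nu(G)$ for the largest number of (vertex-)disjoint cycles in $G$. Erdős and Pósa [4] proved that if $\nu(G)\le k$, then $G$ has a blocker of size at most $f(k)=O(k\log(k+1))$. Throughout, $\log$ has base 2.

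Let $\mathcal E=\mathcal E(n,k)$ be the set of graphs on $V=\{1,\dots,n\}$ with $\nu(G)\le k$. Call $B$ a *$j$-fold blocker* if every cycle has at least $j$ vertices in $B$. Put $b_j=j(k+1)-1$, and let $\mathcal A^j$ be the set of graphs on $V$ with a $j$-fold blocker of size at most $b_j$. Then $\mathcal A^j\subseteq\mathcal E$. The main theorem of Kurauskas and McDiarmid [9] states that, for fixed $k$,
$$|\mathcal E|=(1+e^{-\Omega(n)})\,|\mathcal A^1|. \tag{1}$$
They remark that their proof extends to $k=o(\ln n/(\ln\ln n)^2)$, and we know of no result for larger $k$. Our main theorem has no restriction on $k$.

**Theorem 1.1.** *There is an absolute constant $c>0$ such that, for all sufficiently large $n$ and all $k\ge1$,*
$$|\mathcal E\setminus(\mathcal A^1\cup\mathcal A^2\cup\mathcal A^3)|\le e^{-cn}|\mathcal E|.$$

If $n\le3k+2$, then every graph on $V$ is in $\mathcal A^3$. From now on we assume that $n\ge3k+3$. The next theorem tells us which class dominates.

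**Theorem 1.2.** *Fix $\varepsilon>0$, and let $R_n$ be uniformly distributed on $\mathcal E$. Put*

1. *$j=1$ if $n\ge(1+\varepsilon)\frac3e(\frac94)^k$;*
2. *$j=2$ if $\frac{13}4k+(\frac1{16}+\varepsilon)\log^2n\le n\le(1-\varepsilon)\frac3e(\frac94)^k$;*
3. *$j=3$ if $n\le\frac{13}4k+(\frac1{16}-\varepsilon)\log^2n$.*

*With probability $1-e^{-\Omega(n)}$, the graph $R_n$ lies in $\mathcal A^j$ and in neither of the other two classes.*

In particular, (1) holds for $k\le\log_{9/4}n-1$ and fails for $k\ge\log_{9/4}n$.

We can also identify the error term in (1), all the way up to the transition. Let $x_0=0.3154\ldots$ be the solution in $(0,1)$ of $2xe^{x/(1-x)}=1$, and put
$$\gamma=e^{x_0}/x_0=4.346\ldots,\qquad \rho=\frac3{en}\Big(\frac94\Big)^k.$$

**Theorem 1.3.** *If $\rho\le1$, then*
$$|\mathcal E\setminus\mathcal A^1|=\Big(\max\Big\{\frac\gamma{2e},\sqrt\rho\Big\}+o(1)\Big)^n|\mathcal A^1|.$$

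Here $\gamma/2e=0.799\ldots$. For fixed $k$ it follows that $(|\mathcal E\setminus\mathcal A^1|/n!)^{1/n}\to2^{k-1}\gamma$. The case $k=1$ is in [9, Theorem 6.2], and the concluding remarks of that paper ask about $k\ge2$.

For small $k$ the proofs rest on the following structural result.

**Theorem 1.4.** *If $\nu(G)\le k$, then by deleting $O(k^8)$ edges we can obtain a graph $G'$ with disjoint vertex sets $S,B_1,\dots,B_p$, where $p\ge0$ and each $|B_i|\ge2$, such that the following hold in $G'$, with $B=\bigcup_iB_i$.*

1. *$|S|+\sum_i\lfloor|B_i|/2\rfloor\le k$.*
2. *$S\cup B$ is independent, and $F=G'-(S\cup B)$ is a forest.*
3. *Each component of $F$ has neighbours in at most one $B_i$, and sends at most one edge to each vertex of $B$.*

For fixed $k$, versions of (1) are known for unlabelled graphs [6] and for other excluded minors [10]. Our 2-fold blockers are the 0-redundant blockers of [9]. Kurauskas [8] discovered that redundant blockers of size $2k+1$ are typical when cycles are replaced by $K_4$ minors, again for fixed $k$.

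The largest number of edges of a graph in $\mathcal E$ is known; see Justesen [5] and Rautenbach and Reed [12]. The ratio $13/4$ already appears there. Two devices used below also occur in [12]: deleting triangles of small degree sum, and examining cycles with few vertices of large degree. The general route from regularity and stability to exact typical structure is standard; see for example [1].

We begin by estimating the sizes of the three classes, and then prove Theorem 1.4. Sections 4 to 6 contain the proof of the main theorem. Theorems 1.2 and 1.3 are deduced in Sections 7 and 8.

## 2 Counting graphs with a $j$-fold blocker

Call $k$ *small* if $k\le n^{1/10}$, and *large* otherwise. We always take $n$ sufficiently large, and all estimates are uniform in $k$. A factor $e^{o(n)}$ may be less than 1.

There are at most $n^{2t}$ sets of at most $t$ edges on $V$. The set $\mathcal F_n$ of forests on $V$ satisfies $n^{n-2}\le|\mathcal F_n|\le n^n$. Put
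$$\phi_2(n,k)=2k(n-k),\qquad\phi_3(n,k)=9k^2/2,\qquad\phi=\max\{\phi_2,\phi_3\}.$$
Counting graphs whose edges all meet a fixed $b_2$-set, or all lie within a fixed $b_3$-set, gives $|\mathcal E|\ge2^\phi$.

Say that disjoint trees outside a set $B$ are *singly attached* to $B$ if each vertex of $B$ has at most one neighbour in each tree. Say that they are *loosely attached* if, in addition, their neighbourhoods in $B$ are independent sets, any two of which share at most one vertex. Then $B$ is a 2-fold (respectively 3-fold) blocker exactly when $G-B$ is a forest whose components are singly (respectively loosely) attached to $B$.

For a forest $F$ let $P(F)=\prod_T(|T|+1)$, where $T$ runs over its components. Define
$$M_1=2^{kn}n^n,\qquad M_2=\sum_{F\in\mathcal F_n}P(F)^{2k+1}.$$

**Lemma 2.1.** *Let $k$ be small. Then*
$$|\mathcal A^1|=e^{o(n)}M_1,\qquad|\mathcal A^2|=e^{o(n)}M_2,\qquad|\mathcal A^3|\le e^{o(n)}2^{-n}M_1.$$
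*Also $M_2/M_1\ge e^{o(n)}\rho^{n/2}$. If $\rho\le1$, then $M_2/M_1\le e^{o(n)}\max\{e^{-1/4},\sqrt\rho\}^n$.*

**Proof.** A given $k$-set is a blocker in $2^{\binom k2+k(n-k)}|\mathcal F_{n-k}|$ graphs, which gives the first estimate.

A given $b_2$-set is a 2-fold blocker in $2^{\binom{b_2}2}z_{n-b_2}$ graphs, where $z_m=\sum_{F\in\mathcal F_m}P(F)^{b_2}$. Deleting a vertex of degree at most 1 shows that $z_{m+1}\le(m+1)^22^{b_2}z_m$. Since also $z_m\le z_{m+1}$, the second estimate follows.

Let $B$ be a 3-fold blocker of size $b_3$. Delete the edges inside $B$, and all but one of the edges from each component of $G-B$ to $B$. This leaves a forest. No pair in $B$ lies in the neighbourhoods of two components, so at most $b_3^2$ edges were deleted. Hence $|\mathcal A^3|\le e^{o(n)}n^n$.

The matchings with $\lfloor n/2\rfloor$ edges contribute
$$e^{o(n)}(n/e)^{n/2}3^{(2k+1)n/2}=e^{o(n)}\rho^{n/2}M_1$$
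to $M_2$. For the upper bound, evaluate the exponential generating function of the weighted forests at $y2^{-k}$. This gives
$$\frac{M_2}{M_1}\le e^{o(n)}(ey)^{-n}\exp\Big(\sum_{s\ge1}\frac{s^{s-2}}{s!}(s+1)\,y^s\Big(\frac{(s+1)^2}{2^s}\Big)^k\Big).$$
The term $s=2$ equals $e\rho y^2n/2$. If $\rho\le\frac12$, take $y=e^{-1/2}$ and $k_0=1$. If $\frac12<\rho\le1$, take $y=(e\rho)^{-1/2}$ and $k_0=2$. In both cases $k\ge k_0$ and $y2^{-k_0}\le\frac13$.

For $s\ne2$ we have $(s+1)^2/2^s\le2$. So the other terms sum to at most $2^k\sum_s(s+1)^5(e/3)^s=O(2^k)=o(n)$. The two choices of $y$ give the bounds $e^{-n/4+o(n)}$ and $e^{o(n)}\rho^{n/2}$ respectively. $\square$

For large $k$ we need two observations. First, a uniformly random subset of a tree with $s\ge2$ vertices has size at most 1 with probability
$$(s+1)2^{-s}\le(3/4)^{s/2}. \tag{2}$$
Secondly, put $\lambda(s)=\sum_i\binom{b_3}is^i2^{-\binom i2}$ and $\Lambda=\lambda(1)$. Let $|B|\le b_3$, and let $T_1,\dots,T_p$ be given disjoint trees outside $B$. The number of ways to choose the edges inside $B$ and from $B$ to the trees, so that the trees are loosely attached, is at most
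$$2^{\binom{|B|}2}\prod_i\lambda(|T_i|). \tag{3}$$
Indeed, a neighbourhood of size $i$ forbids $\binom i2$ edges in $B$, and different trees forbid different edges.

Completing the square in the exponent of $(ns)^i2^{-\binom i2}$ gives $\log\lambda(s)\le\frac12\log^2(ns)+O(\log n)$ for $s\le n$. If $n\le4k$, the term $i=\lfloor\log n\rfloor$ gives a matching lower bound for $\Lambda$. Treating $s\le6$ and $s\ge7$ separately, we obtain, for $n\le4k$,
$$\log\Lambda\sim\tfrac12\log^2n,\qquad\lambda(s)\le\Lambda^{2s/3}\quad(2\le s\le n). \tag{4}$$
Define
$$N_2=\binom n{b_2}2^{\binom n2-\binom{n-b_2}2},\qquad N_3=\binom n{b_3}2^{\binom{b_3}2}\Lambda^{n-b_3}.$$

**Lemma 2.2.** *Let $k$ be large. Then $|\mathcal A^2|\sim N_2$ and $|\mathcal A^1|\le2^{-\Omega(kn)}N_2$. If $n\le4k$ then $|\mathcal A^3|=e^{o(n)}N_3$, and otherwise $|\mathcal A^3|\le2^{-\Omega(kn)}N_2$.*

**Proof.** At most $n^{2v}$ forests on a given subset of $V$ have $v$ non-isolated vertices. By (2),
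$$|\mathcal A^2|\le N_2\sum_{v\ge0}n^{2v}(3/4)^{kv}\sim N_2.$$
Conversely, $N_2$ counts the pairs $(B,G)$ with $|B|=b_2$ and $G-B$ edgeless. By a Chernoff bound, in almost all such pairs $B$ is the set of vertices of degree above $0.4n$, so $G$ determines $B$. Thus $|\mathcal A^2|\sim N_2$.

We have $\log|\mathcal A^1|\le kn+O(n\log n)$, while $\log N_2\ge\phi_2\ge4kn/3$. By (3), $\log|\mathcal A^3|\le\phi_3+O(n\log^2n)$, and $\phi_2-\phi_3\ge3kn/8$ if $n>4k$.

Now let $n\le4k$. By (3) and (4), $|\mathcal A^3|\le N_3\sum_vn^{2v}\Lambda^{-v/3}\sim N_3$.

For the lower bound fix a $b_3$-set $B$, let $V\setminus B$ be independent, and put $D=\lceil3\log n\rceil$. Give each $i$-subset of $B$ weight $2^{-\binom i2}$. The total weight is $\Lambda$, and the sets of size above $D$ have total weight $o(1)$. Choose in turn the neighbourhoods of the vertices outside $B$, each of size at most $D$ and sharing at most one vertex with each earlier one.

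The earlier sets cover at most $nD^2$ pairs. So for each $i\le D$ only a proportion $O(D^4/n)$ of the $i$-sets is excluded, and the available weight at each step is $(1-o(1))\Lambda$. Finally, choose freely the edges of $B$ not contained in a neighbourhood. Summing over $B$, we get $e^{o(n)}N_3$ pairs $(B,G)$ with $G\in\mathcal A^3$.

A vertex of $B$ with at most $D$ neighbours outside $B$ has at most $D^2$ forbidden edges. Hence for almost all choices in the final step, $B$ is the set of vertices of degree above $D$. Again $G$ determines $B$. $\square$

## 3 Blockers and matchings: proof of Theorem 1.4

We use two well-known properties of subtrees.

**Lemma 3.1.** *Consider subtrees of a forest.*

*(a) If a family of subtrees has no $t$ disjoint members, then some set of fewer than $t$ vertices meets every member.*

*(b) Given at most $t$ families, each consisting of $t$ disjoint subtrees, we can choose one member of each family so that the chosen subtrees are disjoint.*

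**Proof.** Root each component. The *top* of a subtree is its vertex nearest the root. Among the subtrees under consideration let $T$ have the deepest top, say $u$. Every one of them that meets $T$ contains $u$.

For (a), take $u$, discard the subtrees containing it, and use induction. For (b), choose $T$ for its family, discard the at most one member of each other family that contains $u$, and use induction. $\square$

**Proof of Theorem 1.4.** Let $Q$ be a blocker of size at most $f(k)$. A *petal* at $q\in Q$ is a path in the forest $G-Q$ with two distinct ends, both adjacent to $q$. Let $L$ be the set of vertices of $Q$ with $4k+4$ disjoint petals.

For each $q\in Q\setminus L$, Lemma 3.1(a) gives at most $4k+3$ vertices meeting all petals at $q$. Add all these vertices to $Q$, obtaining a set $K$ of size $r\le(4k+4)f(k)$. Each vertex of $K\setminus L$ has at most one neighbour in each component of $G-K$. For vertices of $K\setminus Q$ this holds because $G-Q$ is a forest.

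Define a graph $H$ on $K\setminus L$ by joining $u$ and $v$ when at least $2k+2$ components of $G-K$ are adjacent to both. We claim that every matching in $H$ has at most $k-|L|$ edges.

Otherwise there are $L'\subseteq L$ and a matching $M$ with $|L'|+|M|=k+1$. For each $q\in L'$ take a family of $2k+2$ disjoint petals at $q$ avoiding $V(M)$. For each $uv\in M$ take two copies of a family of $2k+2$ components adjacent to both $u$ and $v$. Lemma 3.1(b), applied in $G-Q$, gives disjoint representatives of these families. They yield $k+1$ disjoint cycles, a contradiction.

The Tutte–Berge formula (see [11]) gives a set $U$ such that the matching number of $H$ equals $|U|+\sum_C\lfloor|C|/2\rfloor$, summed over the components $C$ of $H-U$. Let $S=L\cup U$. Let the $B_i$ be the vertex sets of the components of $H-U$ with at least two vertices, and let $I$ be the set of its isolated vertices. Then property 1 holds.

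Delete from $G$ all edges inside $K$. Also, for each component $T$ of $G-K$ with neighbours in two components of $H-U$, delete all edges from $T$ to $K\setminus S$. There are at most $(2k+2)r^2$ such $T$, each losing at most $r$ edges. So $O(kr^3)=O(k^8)$ edges are deleted.

In the resulting graph, a component of $G-K$ with a neighbour in $I$ sends exactly one edge to $K\setminus S$. Thus $F$ is a forest, and its components meeting $I$ have no neighbours in $B$. Its other components are components of $G-K$. Properties 2 and 3 follow. $\square$

## 4 Proof of the main theorem for small $k$

Let $k$ be small. By Theorem 1.4, every graph in $\mathcal E$ arises from at least one *construction* of the following form.

(i) Choose $S,B_1,\dots,B_p$ and the set $E_0$ of deleted edges. As $|S\cup B|\le3k$, there are $n^{O(k^8)}=e^{o(n)}$ choices.

(ii) Choose a forest $F$ on $V\setminus(S\cup B)$.

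(iii) Choose the edges from $S\cup B$ to $F$, subject to property 3 of Theorem 1.4.

**Lemma 4.1.** *The constructions with $|S|<k$ yield at most $e^{o(n)}0.55^nM_1+e^{-\Omega(n)}M_2$ graphs in $\mathcal E\setminus\mathcal A^2$.*

**Proof.** Fix the choices in (i). Write $\ell=k-|S|\ge1$ and $P=P(F)$. A component of $F$ with $x-1$ vertices can be joined to $B$ in $1+\sum_i(x^{|B_i|}-1)$ ways.

This number is at most $x^{2\ell}$ unless $p=1$ and $|B|=2\ell+1$. Indeed, for $p\ge2$ it is at most $px^{2\ell-2p+3}\le x^{2\ell}$, and the cases $p\le1$ are immediate. Hence the number of choices in (iii) is at most
$$2^{(k-\ell)n}P^{2\ell+1}, \tag{5}$$
and one factor $P$ may be dropped unless $p=1$ and $|B|=2\ell+1$. Note also that $\sum_FP^{2k+1}\le M_2$, as we see by adding isolated vertices to $F$.

Fix $0<\theta<1$ with $(1+1/\theta)^{3\theta}\le1.1$, and put $\sigma=\theta/2$. Each case below excludes the preceding ones.

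*Case 1: $F$ has at most $\theta n$ components.* By the AM–GM inequality, $P\le(1+1/\theta)^{\theta n}$, so $P^{2\ell+1}\le1.1^{\ell n}$. Summing (5) over $F$ gives at most $0.55^nM_1$.

*Case 2: $P^2\le2^{(1+\sigma)n}$.* At most $|\mathcal F_n|/t!$ forests on $V$ have more than $t$ components [9, Lemma 4.1]. So there are at most $2^{O(n)}n^{(1-2\sigma)n}$ choices of $F$. For each, (5) is at most $2^{(1+\sigma)kn+n}$. Since $M_2\ge2^{2kn}$, the total is at most
$$2^{O(n)}n^{-\sigma n}M_1^{1-\sigma}M_2^\sigma\le n^{-\Omega(n)}\max\{M_1,M_2\}.$$

*Case 3: $S\ne\emptyset$, or $p\neq1$, or $|B|\ne2k+1$.* Now $P^2>2^{(1+\sigma)n}$. By (5) and the remark following it, there are at most $2^{-\sigma n}P^{2k+1}$ choices in (iii). The total is at most $2^{-\sigma n}M_2$.

*Case 4: $S=\emptyset$, $p=1$ and $|B|=2k+1$.* Given $F$, make one of the $P^{2k+1}$ choices in (iii) uniformly at random. Each vertex of $B$ is joined to each component independently, with probability at least $\frac12$. There are more than $\theta n$ components. So with probability $1-e^{-\Omega(n)}$, every two vertices of $B$ are joined to at least $\theta n/5$ common components.

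Suppose this happens and the resulting graph is not in $\mathcal A^2$. Then some cycle $C$ has at most one vertex in $B$, and $C$ meets at most $|E_0|+1=o(n)$ components of $F$. Pair up $2k$ vertices of $B\setminus V(C)$, and greedily complete each pair to a cycle through two unused components. This gives $k+1$ disjoint cycles, so the graph is not in $\mathcal E$. Thus this case contributes at most $e^{-\Omega(n)}M_2$. $\square$

**Lemma 4.2.** *The constructions with $|S|=k$ yield at most $e^{o(n)}(\gamma/2e)^nM_1$ graphs in $\mathcal E\setminus\mathcal A^1$.*

**Proof.** Let $G$ be such a graph. Then $B=\emptyset$, and $G-S$ is a forest with $O(k^8)$ edges added. It contains a cycle $C$. Let $J$ be a maximal spanning subgraph of $G-S$ whose only cycle is $C$. Then $J$ omits $O(k^8)$ edges of $G-S$.

For $s\in S$, consider the paths in the forest $J-V(C)$ with two distinct ends, both adjacent to $s$. If every $s$ had $k$ disjoint such paths, Lemma 3.1(b) would give $k$ disjoint cycles avoiding $C$. So for some $s$, a set $Z$ of fewer than $k$ vertices meets all these paths. Colour the vertices of $J$ black if they are adjacent to $s$, and white otherwise.

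Delete the edges of $C$ from $J$. Root each resulting tree at its vertex on $C$ if it has one, and arbitrarily otherwise. Then make every vertex of $Z$ a root, by deleting the edge to its parent if there is one. Each rooted tree now has the property that every branch at its root contains at most one black vertex. Call such a coloured rooted tree a *hub*.

Thus $G$ is determined by:

- $S$, $s$ and a set of $O(k^8)$ edges;
- a sequence of hubs (those around $C$) and a set of hubs, together partitioning $V\setminus S$;
- the edges meeting $S\setminus\{s\}$.

Let $R=R(z)=ze^{R}$ be the exponential generating function of rooted trees. That of hubs is
$$h(z)=2z\exp(R+zR')=2R\,e^{R/(1-R)}.$$
The same function arises in the enumeration of generalised wheels in [9]. For $0\le z<x_0e^{-x_0}=1/\gamma$ we have $R(z)<x_0$, and so $h(z)<1$. Hence $e^{h}/(1-h)$ has radius of convergence at least $1/\gamma$. The number of graphs $G$ is therefore at most
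$$e^{o(n)}\gamma^nn!\,2^{(k-1)n}=e^{o(n)}(\gamma/2e)^nM_1.\qquad\square$$

Since $\gamma<2e$, Lemmas 2.1, 4.1 and 4.2 prove Theorem 1.1 for small $k$.

## 5 Approximate structure for large $k$

**Lemma 5.1.** *If $H$ has $v$ non-isolated vertices, no 4-cycle, and a blocker $Q$ of size $q$, then $e(H)\le2v+q\sqrt v$.*

**Proof.** Let $d_x$ be the number of neighbours of $x$ in $Q$. Then $\sum_x\binom{d_x}2\le\binom q2$, so $\sum_xd_x\le v+q\sqrt v$ by the Cauchy–Schwarz inequality. The forest $H-Q$ has at most $v$ edges. $\square$

Give triangles weight 1 and edges weight $\frac12$. Let $\mu(\Gamma)$ be the largest weight of a vertex-disjoint family of triangles and edges in a graph $\Gamma$. Every cycle is a triangle or contains two disjoint edges, so $\mu\ge\nu$. We use the theorem of Corrádi and Hajnal [2]: a graph with at least $3q$ vertices and minimum degree at least $2q$ has $q$ disjoint cycles.

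**Lemma 5.2.** *For all $\eta,\zeta>0$ there are $\omega>0$ and $t_0$ with the following property. Let $\Gamma$ have $t\ge t_0$ vertices, and suppose that $\eta t\le\kappa\le t$, $\mu(\Gamma)\le\kappa$ and $e(\Gamma)\ge\phi(t,\kappa)-\omega t^2$. Then all but $\zeta t^2$ edges meet some set of at most $2\kappa+3$ vertices, or all but $\zeta t^2$ edges lie inside some set of at most $3\kappa+3$ vertices.*

**Proof.** It suffices to take a sequence of examples with $t\to\infty$ and $e(\Gamma)\ge\phi(t,\kappa)-o(t^2)$, and to obtain the conclusion with $o(t^2)$ exceptional edges along a subsequence.

Start with $(\Gamma_0,t_0',\kappa_0)=(\Gamma,t,\kappa)$. We delete vertices in steps, keeping $t_i'=|V(\Gamma_i)|$ and $\mu(\Gamma_i)\le\kappa_i$. Stop when $\Gamma_i$ has fewer than $3\kappa_i+3$ non-isolated vertices. Until then, the Corrádi–Hajnal theorem gives a non-isolated vertex $v_i$ of degree at most $2\kappa_i+1$. Define the *slack* of a step as the decrease in $\phi_2(t_i',\kappa_i)$ minus the number of edges removed. There are two kinds of step.

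(a) If some edge lies in no triangle, delete its ends and reduce $\kappa_i$ by $\frac12$. At most $t_i'-1$ edges are removed, and $\phi_2$ decreases by $t_i'+2\kappa_i-\frac32$. The slack is at least $2\kappa_i-\frac12$.

(b) Otherwise, delete the vertices of a triangle with least degree sum $D_i$, and reduce $\kappa_i$ by 1. Then $D_i-3$ edges are removed, and $\phi_2$ decreases by $2t_i'+2\kappa_i-4$. The slack is $2t_i'+2\kappa_i-1-D_i$, which is nonnegative because $v_i$ lies in a triangle.

Let $t^*$ and $\kappa^*\ge0$ be the final values, let $m$ be the number of steps (a), and let $\Sigma$ be the total slack. Then $\Sigma\ge2m\kappa^*$. With $s=t-3\kappa$ we have $t^*-3\kappa^*=s-m/2$. The final graph has at most $\frac92(\kappa^*)^2+O(t)$ edges. Therefore
$$e(\Gamma)\le\phi_2(t,\kappa)-\phi_2(t^*,\kappa^*)-\Sigma+\tfrac92(\kappa^*)^2+O(t)\le g(\kappa^*)-\Sigma/2+O(t), \tag{6}$$
where $g(x)=\phi_2(t,\kappa)+x^2/2-2sx$.

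Now $g(0)=\phi_2(t,\kappa)$ and $g(\kappa)=\phi_3(t,\kappa)$, so $g(x)\le\phi(t,\kappa)-x(\kappa-x)/2$ on $[0,\kappa]$. Hence $\Sigma=o(t^2)$, and along a subsequence either $\kappa^*=\kappa-o(t)$ or $\kappa^*=o(t)$.

In the first case there were $o(t)$ steps. The non-isolated vertices of the final graph then give the second conclusion.

In the second case there were $\Omega(t)$ steps, so some step $i=o(t)$ has slack $o(t)$. It must be of kind (b). Thus in $\Gamma_i$ every edge lies in a triangle, and every triangle has degree sum at least $2t+2\kappa-o(t)$. It follows that $v_i$ has $2\kappa-o(t)$ neighbours, each of degree $t-o(t)$. These neighbours meet at least $\phi_2(t,\kappa)-o(t^2)$ edges. By (6), $e(\Gamma)\le\phi_2(t,\kappa)+o(t^2)$, so the first conclusion holds. $\square$

**Lemma 5.3.** *Fix $\delta>0$ and let $k$ be large. There is a family $\mathcal H$ of at most $2^{\delta kn}$ edge sets, each of size at most $\delta kn$, such that all but $2^{\phi-\Omega(kn)}$ graphs $G\in\mathcal E$ have a set $X$ of one of the following types.*

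*Type 2: $|X|=2k$ and $E(G-X)\in\mathcal H$.*

*Type 3: $|X|=3k$ and $E(G)\setminus E(G[X])\in\mathcal H$.*

**Proof.** Take $\alpha>0$ small in terms of $\delta$, and put $\eta=\alpha^2/40$ and $q=\lceil2/\alpha\rceil$.

First let $k\le\eta n$. By inclusion–exclusion, among any $q$ vertices of degree at least $\alpha n$, some two have at least $n/\binom q2\ge8k$ common neighbours. If there were $2k+q$ such vertices, we could choose $k+1$ disjoint pairs of this kind and extend them greedily to disjoint 4-cycles. So some $2k$-set $X$ contains all but at most $q$ of the vertices of degree at least $\alpha n$.

Let $Z$ be the vertex set of a maximal family of disjoint 4-cycles, so that $|Z|\le4k$. At most $qn+4\alpha kn\le5\alpha kn$ edges of $G-X$ meet $Z$, and given $Z$ they are chosen from at most $4kn$ pairs. By Lemma 5.1, $G-Z$ has at most $2n+f(k)\sqrt n=o(kn/\log n)$ edges. Thus $E(G-X)$ has size at most $6\alpha kn$ and takes at most $2^{O(\alpha\log(1/\alpha)kn)}$ values. Let $\mathcal H$ consist of these values.

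Now let $k>\eta n$. Let $\mathcal H$ consist of all sets of at most $2\zeta n^2$ edges, where $\zeta$ is small enough in terms of $\delta$ and $\eta$. Take $\omega$ and $t_0$ from Lemma 5.2, and then take $\beta$ small in terms of $\omega$ and $\zeta$.

Apply Szemerédi's regularity lemma (see [3]) to $G\in\mathcal E$, with regularity parameter small in terms of $\beta$. We obtain $t$ equal clusters and an exceptional set, where $\max\{t_0,3/\beta\}\le t=O(1)$. Let $\Gamma$ be the graph on the clusters whose edges are the regular pairs of density at least $\beta$. All but $\beta n^2$ edges of $G$ lie in these pairs.

By regularity, we can greedily cover almost all of the clusters of a triangle of $\Gamma$ with disjoint triangles. Likewise we can cover almost all of the clusters of an edge with disjoint 4-cycles. Thus $k\ge(1-\beta)\mu(\Gamma)n/t$, and so $\mu(\Gamma)\le\kappa:=(1+2\beta)kt/n$.

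Note that $\phi(t,\kappa)(n/t)^2=\phi(n,k)+O(\beta n^2)$. Choosing the partition, $\Gamma$, and the edges outside and inside the pairs of $\Gamma$, we see that at most
$$2^{\phi(n,k)-\omega n^2+O(\beta\log(1/\beta)n^2)}\le2^{\phi(n,k)-\omega n^2/2}$$
graphs $G$ have $e(\Gamma)<\phi(t,\kappa)-\omega t^2$.

For every other $G$, Lemma 5.2 gives $j\in\{2,3\}$ and a set of clusters containing at most $jk+3\beta n$ vertices. Add or remove vertices to get a set $X$ of size $jk$. The number of exceptional edges is at most $(\zeta+4\beta)n^2\le2\zeta n^2$, so $X$ has type $j$. $\square$

## 6 Proof of the main theorem for large $k$

Let $\alpha=10^{-4}$, so that $V$ has at most $2^{n/100}$ subsets of size at most $2\alpha n$. Let $\xi>0$ be a sufficiently small absolute constant, and apply Lemma 5.3 with $\delta=\xi^4$.

At most $2^{n+\delta kn+\phi_j}$ graphs have a set of type $j$, and $\phi_2-\phi_3=k(2n-6.5k)$. After discarding $2^{\phi-\Omega(kn)}$ graphs, we may therefore assume that $G\in\mathcal E$ has a set $X$ of type $j$, where
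$$n\ge3.2k\ \text{ if }j=2,\qquad n\le3.3k\ \text{ if }j=3.$$
We may also assume the following property.

**(U)** Let $U\subseteq X$ and $U'\subseteq V\setminus U$ satisfy $|U|\ge\xi k$ and $|U'|\ge\xi n$, with $U'\subseteq X$ if $j=3$. Then the density of edges between $U$ and $U'$ is within $\xi$ of $\frac12$.

Indeed, fix $X$ and the member of $\mathcal H$, and choose the remaining edges at random. By Hoeffding's inequality, (U) fails with probability at most $2\cdot4^ne^{-2\xi^4kn}$. So again only $2^{\phi-\Omega(kn)}$ graphs are lost.

Let $B$ be the set of vertices with at least $\alpha n$ neighbours in $V\setminus X$ if $j=2$, or in $X$ if $j=3$. Then
$$|B\setminus X|\le\xi k,\qquad|X\setminus B|\le\xi k. \tag{7}$$
The first bound holds because members of $\mathcal H$ have at most $\delta kn$ edges, and the second follows from (U). Consequently, each vertex outside $B$ has at most $2\alpha n$ neighbours outside $B$ if $j=2$, and at most $2\alpha n$ neighbours in $B$ if $j=3$.

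We need the following special case of the blow-up lemma [7]. For each $a>0$ there is $\beta>0$ such that a tripartite graph with parts of size $\ell$ has $\ell$ disjoint triangles, provided that:

- each vertex has more than $a\ell$ neighbours in each other part;
- any two sets of at least $\beta\ell$ vertices from different parts have density within $\beta$ of $\frac12$.

**Lemma 6.1.** *Let $Z\subseteq V$ satisfy $|Z\cap B|\le10\xi k$, and also $|Z|\le10\xi n$ if $j=2$. Then $\nu(G-Z)\ge\lfloor|B\setminus Z|/j\rfloor$.*

**Proof.** Let $j=3$. Remove at most two vertices from $B\setminus Z$, and split the rest randomly into three equal parts. By (7), their union differs from $X$ in at most $13\xi k$ vertices. With high probability each of its vertices has at least $\alpha n/7$ neighbours in each part. Take $a=\alpha/3$. If $\xi$ is small enough in terms of the corresponding $\beta$, then (U) gives the density condition, and the blow-up lemma applies.

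Let $j=2$, and put $Y=V\setminus(X\cup B\cup Z)$. Each vertex of $B$ has at least $\alpha n/2$ neighbours in $Y$. Selecting vertices with probability $1/100$, we find $Y_0\subseteq Y$ with $|Y_0|\le n/50$ in which each vertex of $B$ has at least $\alpha n/300$ neighbours.

We first choose disjoint cycles, each having two vertices in $B\setminus Z$ and its other vertices in $Y\setminus Y_0$. We use 4-cycles if $n\ge5k$, and triangles if $n<5k$. At most $k$ cycles are ever chosen, and $n\ge3.2k$. So the unused part $Y_1$ of $Y\setminus Y_0$ always has at least $0.03n$ vertices.

Suppose that at least $100\xi k$ vertices of $B\setminus Z$ are uncovered. Those in $X$ form a set $X_1$ of size at least $99\xi k$. By (U), the density between $X_1$ and $Y_1$ is at least $\frac13$, so there is a 4-cycle between these sets. If $n<5k$, some vertex of $Y_1$ has at least $33\xi k>6\xi n$ neighbours in $X_1$, and by (U) two of them are adjacent. In either case we can choose another cycle.

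Stop as soon as fewer than $100\xi k$ vertices of $B\setminus Z$ are uncovered. Drop one of these if their number is odd, and call the remaining set $B'$. Then $|B'|\ge100\xi k-3$.

Join $u,v\in B'$ in an auxiliary graph if they have at least $\alpha n/900$ common neighbours in $Y_0$. By (7), and (U) with $U'=N(u)\cap Y_0$, each $u$ is joined to all but at most $2\xi k$ other vertices. By Dirac's theorem on Hamilton cycles, the auxiliary graph has a perfect matching. Since $\alpha n/900\ge100\xi k$, its pairs extend greedily to disjoint 4-cycles using $Y_0$. $\square$

**Proof of Theorem 1.1 for large $k$.** Put $b=|B|$ and $d=b_j-b$. Lemma 6.1 with $Z=\emptyset$, together with (7), gives $0\le d\le\xi k+2$. Call a cycle *cheap* if it has fewer than $j$ vertices in $B$.

The vertex set $Z$ of $d+1$ disjoint cheap cycles would satisfy $|Z\cap B|\le10\xi k$ and
$$|B\setminus Z|\ge b_j-d-(j-1)(d+1)=j(k-d).$$
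Lemma 6.1, whenever it applies, would then give $k-d$ further cycles. Thus:

**(C)** If $j=3$, there are no $d+1$ disjoint cheap cycles. If $j=2$, there are no $d+1$ disjoint cheap cycles of total length at most $10\xi n$.

Suppose that $d=0$. If $j=2$, a cheap cycle of length above $10\xi n$ would contain a path on $\lceil\xi n\rceil$ vertices outside $B$. By (U), some vertex of $X\cap B$ would have two neighbours on this path, giving a cheap cycle forbidden by (C). So for either $j$ there is no cheap cycle, and $G\in\mathcal A^j$.

It remains to count the graphs with a given $d\ge1$. Let $Z$ be the vertex set of a maximal family of disjoint cheap cycles of length at most 8. By (C), $|Z|\le8d$. Put $m=n-b$ and $H=G-(B\cup Z)$. Then $H$ has no 4-cycle.

Let $v$ be the number of non-isolated vertices of $H$. For each possible $H$, fix a spanning forest in which these vertices are covered by stars with at least two vertices. Since $G-Z$ has no cheap cycle of length at most 8, the components of this forest are singly attached to $B\setminus Z$. If $j=3$, they are loosely attached.

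We count $G$ by choosing $B$, $Z$ and then the edges. The set $X$ need not be specified. There are at most $\binom n{b_j}n^{O(d)}$ choices of $B$ and $Z$.

*The case $j=2$.* The edges of $G-B$ meeting $Z$ can be chosen in at most $2^{0.08dn}$ ways. The graph $H$ has a blocker of size at most $\min\{v,f(k)\}$, so $e(H)\le v(2+\sqrt{f(k)})$ by Lemma 5.1. As $k$ is large, there are $2^{o(kv)}$ choices of $H$ for a given $v$.

Since $|B\setminus Z|\ge k$, by (2) there are at most $2^{\binom n2-\binom m2}(3/4)^{kv/2}$ choices for the edges meeting $B$. Now
$$\sum_{v\ge0}2^{o(kv)}(3/4)^{kv/2}\le2,\qquad\binom m2-\binom{n-b_2}2\ge d(n-b_2)\ge0.37dn.$$
So there are at most $2^{-dn/4}N_2$ graphs in this case.

*The case $j=3$.* Here $m\le0.31k$ and $n/100\le0.033k$. The edges which meet $Z$ and do not lie inside $B$ can be chosen in at most $2^{8d(m+n/100)}\le2^{2.75dk}$ ways.

By (C), $\nu(H)\le d$, so $e(H)\le2v+f(d)\sqrt n$ by Lemma 5.1. There are thus at most $n^{4v}2^{o(dk)}$ choices of $H$ for a given $v$. By (3) and (4), the remaining edges can be chosen in at most $2^{\binom b2}\Lambda^{m-v/3}$ ways. Finally,
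$$\sum_{v\ge0}n^{4v}\Lambda^{-v/3}\le2,\qquad\Lambda^m=2^{o(dk)}\Lambda^{n-b_3},\qquad\binom{b_3}2-\binom b2\ge db\ge2.9dk.$$
So there are at most $2^{-dk/10}N_3\le2^{-dn/33}N_3$ graphs in this case.

In each case $N_j\le e^{o(n)}|\mathcal E|$ by Lemma 2.2. Summing over $d\ge1$ gives at most $e^{-\Omega(n)}|\mathcal E|$ graphs. The graphs discarded earlier number at most $2^{-\Omega(kn)}|\mathcal E|$, and all the constants are absolute. $\square$

## 7 The random graph $R_n$: proof of Theorem 1.2

By Theorem 1.1, it suffices to show that the other two classes are exponentially smaller than $\mathcal A^j$.

Suppose that $k$ is small. Only the first two ranges occur, with $\rho\le1/(1+\varepsilon)$ in the first and $\rho\ge1/(1-\varepsilon)$ in the second. Lemma 2.1 gives the result.

Suppose that $k$ is large. Only the last two ranges occur. By Lemma 2.2, it remains to compare $N_2$ with $N_3$ when $n\le4k$. Write $n=13k/4+x$, so that $\phi_2-\phi_3=2kx$. By (4),
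$$\begin{aligned}\log\frac{N_2}{N_3}&=2kx-\Big(\frac12+o(1)\Big)\Big(\frac k4+x\Big)\log^2n+O(n)\\&=2k\Big((1+o(1))\,x-\Big(\frac1{16}+o(1)\Big)\log^2n\Big).\end{aligned}$$
This is $\Omega(n\log^2n)$ in the second range and $-\Omega(n\log^2n)$ in the third. $\square$

## 8 The error term: proof of Theorem 1.3

Since $\rho\le1$, $k$ is small. Lemmas 2.1, 4.1 and 4.2 give
$$|\mathcal E\setminus\mathcal A^1|\le e^{o(n)}\big((\gamma/2e)^nM_1+M_2\big).$$
As $e^{-1/4}<\gamma/2e$, the upper bound follows from Lemma 2.1.

By [9, Theorem 6.2], there are $e^{o(m)}\gamma^mm!$ graphs on $m$ labelled vertices with $\nu\le1$ and no blocker of size 1. Take one of them, $W$, with $m=n-3k-1$. Add a disjoint matching of $k+1$ edges. Then add $k-1$ further vertices, joined to all vertices of the matching and arbitrarily to $W$.

The resulting graph is in $\mathcal E$. A blocker of size at most $k$ would have to contain all $k-1$ further vertices and also two vertices of $W$, which is impossible. Hence $|\mathcal E\setminus\mathcal A^1|\ge e^{o(n)}(\gamma/2e)^nM_1$.

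Finally, suppose that $\sqrt\rho\ge\gamma/2e$, so that $k\ge2$. Take a clique $B$ on $2k+1$ vertices, and a maximum matching on the other vertices, with all components singly attached to $B$. As in Lemma 2.1, this gives $e^{o(n)}\rho^{n/2}M_1$ graphs in $\mathcal E$. Every blocker in such a graph has at least $2k-1>k$ vertices. This proves the lower bound. $\square$

## 9 Concluding Remarks

The bound in Theorem 1.1 is best possible apart from the value of $c$. For fixed $k$, Lemma 2.1 and Theorem 1.3 show that the proportion of graphs outside all three classes is $(\gamma/2e+o(1))^n$. By Theorem 1.2, none of the three classes can be omitted.

Theorem 1.1 also holds inside the two transition windows, but we have not determined the relative sizes of the two competing classes throughout those windows. It would be natural to look for the corresponding transitions for unlabelled graphs, and for the excluded minors studied in [8] and [10].
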